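# Short proofs of existence and rigidity for Hopf solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magliaro, Mari, Roing and Savas-Halilaj gave a construction of a complete non-minimal mean curvature flow soliton in $S^{2n+1}$ whose two ends wrap around a Clifford torus. We obtain such a soliton, for every $n$, from one regular initial value problem and two one-line facts of calculus. The symmetry clause of their theorem needs a correction for $n\ge2$. We prove the corrected clause and show that the printed one is impossible. We also give a short proof of their rigidity theorems in $S^3$, in a stronger, quantitative form.

## 1. Introduction

Let $S^{2n+1}\subset\mathbb C^n\times\mathbb C$ be the unit sphere, and let $\xi(x)=-ix$ be the Hopf field. Inner products are real. Hypersurfaces $f:M^{2n}\to S^{2n+1}$ are smooth, immersed, connected, oriented and without boundary. They have unit normal $\nu$, shape operator $A=-d\nu$ and mean curvature $H=\operatorname{tr}A$. We call $f$ a *Hopf soliton* if
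$$H=\langle \xi,\nu\rangle .$$
This condition does not depend on the sign of $\nu$, and unitary maps preserve it.

Put
$$k=2n-1,\qquad a=\sqrt{k/(2n)},\qquad T=\{(z,w)\in S^{2n+1}:|z|=a\}.$$
Thus $T$ is the minimal Clifford torus $T_{2n-1,1}$, positioned as in [1] so that $\xi$ is tangent to it. Its focal sets are the great spheres $F=S^k\times\{0\}$ and $F'=\{0\}\times S^1$.

### Previous results

The main theorem of Magliaro, Mari, Roing and Savas-Halilaj [1, Theorem A] asserts that for each $n\ge1$ there is a complete non-minimal Hopf soliton $f:S^k\times\mathbb R\to S^{2n+1}$ with two properties.

* **(a)** Both ends wrap around $T$, meaning that they are multigraphs over $T$ whose graph functions tend to zero in $C^1$. Moreover, $H$ changes sign on each end.
* **(b)** The image is invariant under reflection in an equator containing a totally geodesic $S^{2n-1}$ focal to $T$.

Their proof uses a planar system containing a square root, which is not Lipschitz at the required initial point. They obtain half of the soliton as a limit of other solitons, using Arzelà–Ascoli and elliptic regularity, and then exclude a degenerate limit. The Poincaré–Bendixson theorem and linearization describe its end. Finally they glue two halves and check regularity along the seam.

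For $n=1$, Reis, Cintra and Sabo [2, Theorem C] recently obtained the example as part of a classification of rotational solitons in Berger spheres. Their phase-plane analysis uses the Poincaré–Bendixson, LaSalle and Hartman–Grobman theorems, and also gives exponential rates of convergence.

The second main result of [1] (Theorems B and C) says that a complete Hopf soliton in $S^3$ covers a Clifford torus if $H$ does not change sign on an end. The proof follows Fischer-Colbrie [3]. It uses a conformal change of metric, a shortest ray, a second variation argument for completeness, and Bonnet–Myers. The minimal case is then settled by Huber's theorem, Simons' identity and the Lawson and Chern–do Carmo–Kobayashi rigidity theorem.

### What is proved here

**Theorem 1.** *For each $n\ge1$ there is a complete non-minimal Hopf soliton $f:S^{2n-1}\times\mathbb R\to S^{2n+1}$ with the following properties.*

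1. *Each end is a normal multigraph over $T$, and the graph function tends to zero with all its derivatives. The mean curvature changes sign infinitely often on each end. In particular, (a) holds.*
2. *The image is invariant under the reflection $(z,w)\mapsto(z,-w)$ in the focal sphere $F$, which exchanges the ends. It is also invariant under $O(2n)$ acting on $z$, hence under reflection in every equator containing $F'$.*

For $n=1$, the circle $F'$ is a focal $S^{2n-1}$, so part 2 gives (b) exactly as printed. For $n\ge2$, part 2 replaces reflection in an equator containing $F$ by reflection in $F$ itself. A correction is unavoidable, even for solitons without rotational symmetry.

**Proposition 2.** *If $n\ge2$, no complete non-minimal Hopf soliton $f:S^{2n-1}\times\mathbb R\to S^{2n+1}$ satisfies both (a) and (b).*

So we prove every assertion of [1, Theorem A] except (b) for $n\ge2$, which we disprove and correct.

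The simplification comes from working with the profile curve itself. The square root in [1] is the absolute value of a component $g$ of the curve's normal. If $g$ is allowed to change sign, the equation is smooth at the initial point, and one solution gives the whole soliton. No approximation, gluing, elliptic regularity or phase-plane theory is needed. Section 2 contains the entire proof.

The Riccati inequality that gives the sign changes also gives rigidity, with an explicit radius.

**Theorem 3.** *Let $f:M^2\to S^3$ be a complete Hopf soliton. Either $f$ is a covering of a minimal Clifford torus, or $H$ takes both signs in every intrinsic ball of radius greater than $2\pi/3$.*

This implies Theorems B and C of [1]. We do not treat the separate pinching result [1, Theorem D].

**Credit for ideas.** The rotational ansatz is that of do Carmo and Dajczer [4]. The monotonicity formula (3) appears in [1], and we rederive it. Taking components of a fixed vector in the Frenet frame is the method of dos Reis and Tenenblat [5] for curve shortening solitons. Radius bounds from a positive solution of a Jacobi-type equation go back to Schoen and Yau [6]. The use of lengths of geodesic circles in such problems goes back to Pogorelov [7]; see also [8].

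## 2. Proof of Theorem 1

We use two classical facts. The first is Barbălat's lemma.

**(I)** *If $h(s)$ has a finite limit as $s\to\infty$ and $h''$ is bounded, then $h'\to0$.*

Indeed, Taylor's formula gives $|h'(s)|\le |h(s+\varepsilon)-h(s)|/\varepsilon+\varepsilon\sup|h''|$ for every $\varepsilon>0$.

**(II)** *If $q'\ge q^2+\lambda^2$ on an interval, with $\lambda>0$, then the interval has length at most $\pi/\lambda$.*

Indeed, $(\arctan(q/\lambda))'\ge\lambda$.

### Step 1. The initial value problem

Write $\mathbb R^3=\mathbb R\times\mathbb C$ and $e=(1,0)$, so that $e\times(u,w)=(0,iw)$. Let $\gamma=(u,w)$ be a unit-speed curve in the hemisphere $S^2\cap\{u>0\}$. Its normal $N=\gamma'\times\gamma=(g,m)$ and geodesic curvature $\kappa$ satisfy
$$\gamma''=-\gamma+\kappa N,\qquad N'=-\kappa\gamma'. \tag{1}$$

Define
$$f(p,s)=(u(s)p,\,w(s)),\qquad p\in S^k .$$
This is an immersion with $O(2n)$-invariant image, metric $ds^2+u^2|dp|^2$ and unit normal $\nu=(gp,m)$. Its principal curvatures are $\kappa$ and, with multiplicity $k$, $-g/u$. Since $\langle ip,p\rangle=0$,
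$$\langle\xi,\nu\rangle=-\langle iw,m\rangle=-\langle e\times\gamma,\gamma'\times\gamma\rangle=-u'.$$
Hence $f$ is a Hopf soliton if and only if
$$\kappa=\frac{kg}{u}-u', \tag{2}$$
and in that case $H=-u'$.

Equation (2) prescribes $\kappa$ as a smooth function of $(\gamma,\gamma')$. So (1) and (2) define a smooth ODE on the unit tangent bundle $U$ of the open hemisphere. Let $\gamma$ be the maximal solution with
$$\gamma(0)=(1,0),\qquad \gamma'(0)=(0,1).$$

The map $(z,w)\mapsto(z,-w)$ is unitary, so the curve $(u(-s),-w(-s))$ also generates a soliton. This curve has the same initial data as $\gamma$. By uniqueness, $u$ is even and $w$ is odd. This proves part 2, and it remains only to study $s\ge0$.

### Step 2. Global existence and completeness

The components of $e$ in the orthonormal frame $(\gamma,\gamma',N)$ are $(u,u',g)$. Together with (1), this gives
$$u^2+u'^2+g^2=1,\qquad g'=-\kappa u',\qquad u''=-u+\kappa g .$$
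Substituting (2), we obtain
$$(u^kg)'=u^ku'^2 \tag{3}$$
and
$$u''+b\,u'+c\,(u-a)=0,\qquad\text{where}\quad b=g+\frac{ku'}{u},\quad c=2n\Big(1+\frac au\Big)>2. \tag{4}$$

Since $g(0)=0$ and $u''(0)=-1$, equation (3) shows that $u^kg$ is positive and nondecreasing for $s>0$. Fix a small $s_0>0$ and put $\delta=(u^kg)(s_0)>0$. As $u,g\le1$, we get
$$u\ge\delta,\qquad g\ge\delta\qquad\text{for } s\ge s_0 .$$

Thus $(\gamma,\gamma')$ stays in a compact subset of $U$, and the solution exists for all time. Every derivative of $u$ or $g$ is a smooth function of $(\gamma,\gamma')$, and is therefore bounded. The induced metric on $S^k\times\mathbb R$ is complete, because $s$ is a proper function with $|\nabla s|=1$.

### Step 3. The ends wrap around $T$

The function $u^kg$ is monotone and bounded, so (I) and (3) give $u'\to0$. Applying (I) to $u',u'',\dots$ in turn shows that every derivative of $u$ tends to zero. Then (4) gives $u\to a$, and hence
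$$g\to\sqrt{1-a^2}=1/\sqrt{2n}.$$

For large $s$ we can therefore write
$$f=(p\cos r,\ e^{-i\theta}\sin r),\qquad r=\arccos u,$$
with $\theta=\theta(s)$ smooth. Since $g=-\langle iw,w'\rangle=\theta'\sin^2r$,
$$\theta'=\frac{g}{1-u^2}\longrightarrow\sqrt{2n}.$$
So $\theta$ is a coordinate along the end, and $\theta\to\infty$.

In the coordinates $(p,\theta)$, the end is the normal multigraph of $r-\arccos a$ over $T$. This function and all its $s$-derivatives tend to zero. So do its $\theta$-derivatives, since $ds/d\theta=(1-u^2)/g$ and each of its $s$-derivatives are bounded.

### Step 4. The mean curvature changes sign

Since $b\to1/\sqrt{2n}$, we have $|b|\le1$ for large $s$. Suppose that $u-a$ has no zero on some half-line $[s_1,\infty)$, and put $q=-u'/(2(u-a))$ there. By (4), for large $s$,
$$q'=2q^2-bq+\frac c2\ \ge\ 2q^2-|q|+1\ \ge\ q^2+\frac34 .$$
This contradicts (II), so $u-a$ has arbitrarily large zeros.

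These zeros are simple, because $u-a$ is a nontrivial solution of the linear equation $y''+b(s)y'+c(s)y=0$. Hence $H=-u'$ has opposite signs at consecutive zeros. In particular, $f$ is not minimal. The other end is handled by the symmetry in Step 1. ∎

## 3. Proof of Proposition 2

This section is needed only to justify the correction of (b).

Suppose that $f=(z,w)$ satisfies (a) and (b) on $M=S^k\times\mathbb R$, with $k\ge3$. The only focal sphere of dimension $k$ is $F$. So the reflection in (b) has the form
$$R(z,w)=(z,\omega\bar w),\qquad |\omega|=1 .$$

*The immersion $R\circ f$ is a Hopf soliton.* Cover $M$ by countably many compact sets $C_j$, each contained in an open set on which $f$ is an embedding. By (b), the closed sets $(R\circ f)^{-1}(f(C_j))$ cover $M$. By Baire's theorem, the union of their interiors is dense. On each interior, $R\circ f$ is locally a reparametrization of $f$, so it satisfies the soliton equation. By continuity it does so everywhere.

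*The soliton is invariant under rotation of $w$.* Applying $R$ again, we see that $f$ is a soliton for the field $R_*\xi=(-iz,iw)$ as well as for $\xi=(-iz,-iw)$. Subtracting the two equations shows that $(0,iw)$ is tangent to $M$. This field is bounded and $M$ is complete, so it has a global flow $\Phi_t$, and
$$f\circ\Phi_t=(z,e^{it}w).$$

*The flow is periodic.* By (a), $|z|\to a$ at infinity. Since $f$ is not minimal, there is a point $x$ with $|z(x)|\ne a$. The fibre $f^{-1}(f(x))$ is then compact and discrete, hence finite. It is permuted by $\Phi_{2\pi}$, so $\Phi_{2\pi j}(x)=x$ for some $j\ge1$. The fixed set of $\Phi_{2\pi j}$ is closed. It is also open, because $f\circ\Phi_{2\pi j}=f$ and $f$ is locally injective. Thus $\Phi_{2\pi j}$ is the identity.

Now choose $C=S^k\times[-s_1,s_1]$ so that $w\neq0$ outside $C$. The orbits meeting $C$ fill a compact set, so some closed orbit lies in a component of $M\setminus C$. Along this orbit, $w$ winds $j$ times around $0$. This is impossible, because the component is simply connected and $w$ does not vanish on it. ∎

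**Remark.** The same computation locates the error in [1]. There, one half of the soliton is glued to its image under such a reflection $R$. That image is a soliton for $R_*\xi$. Since $(iz,0)$ is tangent to it, it is a soliton for $-\xi$ rather than for $\xi$.

## 4. Proof of Theorem 3

### Step 1. Three identities

Let $\top$ denote projection onto $TM$. Differentiating $H=\langle -if,\nu\rangle$ gives
$$\nabla H=(i\nu)^\top-A\xi^\top . \tag{5}$$
We have $\xi^\top=-if-H\nu$ and $(i\nu)^\top=i\nu-Hf$. So, for a tangent vector $Y$,
$$\nabla_Y\xi^\top=-(iY)^\top+HAY,\qquad \nabla_Y(i\nu)^\top=-(iAY)^\top-HY .$$
Take traces, using that $i$ is skew and $A$ is symmetric. With (5) and the Codazzi equation $\operatorname{div}A=\nabla H$, we get
$$\operatorname{div}\xi^\top=H^2,\qquad \Delta H+\langle\xi^\top,\nabla H\rangle+(|A|^2+2)H=0. \tag{6}$$
The term $2H$ comes from the curvature of $S^3$; it is omitted in [1, Lemma 2.2(c)].

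### Step 2. Every ball of radius $\rho>2\pi/3$ contains a zero of $H$

Suppose that $H\ne0$ on $B_\rho(o)$. Decreasing $\rho$ if necessary, assume $2\pi/3<\rho<2\pi/\sqrt5$. The Gauss curvature satisfies
$$K=1+\tfrac12(H^2-|A|^2)\le1+\tfrac14H^2\le\tfrac54 .$$
By Sturm comparison for Jacobi fields, $\exp_o$ is a local diffeomorphism on the disc of radius $\rho$. Pull everything back to this disc. In polar coordinates the metric is $dr^2+J^2d\theta^2$, with $J>0$ and $J_{rr}=-KJ$ for $0<r<\rho$.

Put $X=-\nabla H/H-\frac12\xi^\top$. By (6) and $|\xi^\top|^2=1-H^2$,
$$\operatorname{div}X=|X|^2+|A|^2+\frac{7-H^2}{4}=|X|^2+\frac94-\frac K2+\frac34|A|^2 .$$
Define
$$L(r)=\int_0^{2\pi}J\,d\theta,\qquad P(r)=\int_0^{2\pi}\langle X,\partial_r\rangle J\,d\theta .$$
The divergence theorem and Cauchy–Schwarz give
$$P'=\int_0^{2\pi}(\operatorname{div}X)J\,d\theta\ \ge\ \frac{P^2}{L}+\frac94L+\frac12L''.$$
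Hence $q=(P-\frac12L')/L$ satisfies
$$q'\ \ge\ \Big(q+\frac{L'}{2L}\Big)^2+\frac94-q\frac{L'}{L}\ \ge\ q^2+\frac94\qquad\text{on }(0,\rho).$$
By (II), $\rho\le2\pi/3$, a contradiction.

### Step 3. Conclusion

We use two standard facts about $\mathcal L=\Delta+\langle V,\nabla\,\cdot\,\rangle$, where $V$ is a smooth vector field on a connected manifold.

* *Strong maximum principle.* If $h\ge0$, $\mathcal Lh\le0$ and $h$ has a zero, then $h\equiv0$.
* *Unique continuation* [9]. If $\mathcal Lh+Qh=0$ with $Q$ smooth, and $h$ vanishes on a nonempty open set, then $h\equiv0$.

Suppose that $H$ does not take both signs in some open ball of radius greater than $2\pi/3$, say $H\ge0$ there. By Step 2, (6) and the maximum principle, $H$ vanishes on the ball. By unique continuation, $H\equiv0$ on $M$.

Now $f,if,\nu,i\nu$ are orthonormal, so $if,i\nu$ is a tangent frame. By (5), $d\nu(if)=i\nu$. Since $A$ is symmetric and trace-free, $d\nu(i\nu)=if$. Therefore
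$$d(f\pm\nu)(if)=i(f\pm\nu),\qquad d(f\pm\nu)(i\nu)=\pm i(f\pm\nu).$$
So the two orthogonal complex lines spanned by $f+\nu$ and $f-\nu$ are constant. The components of $f$ in these lines are $\frac12(f\pm\nu)$, each of length $1/\sqrt2$. Thus $f$ is a local isometry into a minimal Clifford torus. As $M$ is complete, $f$ is a covering. ∎

**Corollary** ([1, Theorems B and C]). *Let $f:M^2\to S^3$ be a complete Hopf soliton, and let $C\subset M$ be compact.*

1. *If $H$ does not change sign on any component of $M\setminus C$, then $f$ covers a minimal Clifford torus.*
2. *A component of $M\setminus C$ on which $H$ neither changes sign nor vanishes identically is relatively compact.*

*Proof.* For part 1, if $M$ is compact, integrating the first identity in (6) gives $H\equiv0$. If $M$ is not compact, some ball of radius $3$ misses $C$ and so lies in one component. In either case Theorem 3 applies.

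For part 2, a component that is not relatively compact contains a ball of radius $3$. If $H$ does not change sign there, Theorem 3 gives $H\equiv0$. ∎
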